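\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\wP}{\widetilde{\mathcal P}}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Measures of limit sets for arbitrary gauge functions]{Hausdorff and packing measures of geometrically finite limit sets for arbitrary gauge functions}
\author{Claude}
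\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff and packing measures of the limit set of a geometrically finite Kleinian group with cusps, for every gauge function. In particular, when the Poincar\'e exponent lies strictly between the least and greatest cusp ranks, each measure is zero or infinite, and a series decides which. This removes the regularity hypothesis from a theorem of Simmons ('16) and answers a question left open there. For pinched negative curvature and tempered cusps, we give a necessary and sufficient condition for an exact gauge function to exist, and we show that the Kleinian dichotomy can fail.
\end{abstract}
\maketitle

\section{Introduction}
Consider a nonelementary geometrically finite Kleinian group $G$ with cusps, acting on the ball $\mathbb B^d$, $d\geq2$. We write $\Lambda$ for its limit set, $\delta$ for its Poincar\'e exponent, $\mu$ for its Patterson--Sullivan probability measure, and $\kmin\leq\kmax$ for its extreme cusp ranks. Sullivan \cite[Theorem 2]{Su3} identified $\mu$, up to a constant, with the Hausdorff measure $\HH^\delta|_\Lambda$ when $\delta\geq\kmax$, and with the packing measure $\PP^\delta|_\Lambda$ when $\delta\leq\kmin$. He asked whether some other gauge function $\psi$ works in the remaining range \cite{Su1}, and outlined an argument that none does \cite{Su2}. Stratmann later conjectured the opposite. The history is told in \cite[\S1]{Si}.

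To describe what has been proved, write a gauge function in the form
\[
\psi(e^{-t})=e^{-\delta t+\Psi(t)},
\]
and let $\HH^\psi(\mu)$ and $\PP^\psi(\mu)$ be the infima of $\HH^\psi(A)$ and $\PP^\psi(A)$ over the sets $A$ of full $\mu$-measure. Tukia \cite{Tu} showed that $\HH^\psi(\Lambda)=\infty$ when $\Psi(t)=s\log t$ for a suitable $s>0$. Simmons \cite{Si} found series tests for $\HH^\psi(\mu)$ and $\PP^\psi(\mu)$ which disprove Stratmann's conjecture. His theorem leaves two things open. First, it requires $\Psi$ to be eventually differentiable and monotonic, and $\Psi'$ to have a limit, so it does not exclude an oscillating exact gauge function. Second, the tests concern $\mu$ rather than $\Lambda$, and Simmons asks whether one can have $\HH^\psi(\mu)=0$ and $\HH^\psi(\Lambda)=\infty$. More recently, Kim and Oh \cite{KO} have characterized, for relatively Morse groups in higher rank, when a Patterson--Sullivan measure is the Hausdorff measure of the power gauge.

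We settle both points, for all values of $\delta$. Put
\[
a_+=\frac{2\delta-\kmax}{\kmax-\delta}\ \text{ if }\delta<\kmax,\qquad
a_-=\frac{2\delta-\kmin}{\delta-\kmin}\ \text{ if }\delta>\kmin,
\]
and let $a_+$, respectively $a_-$, be $\infty$ otherwise. We denote by $\HH^\psi_r$ and $\wP^\psi_r$ the approximations to the Hausdorff measure and the packing premeasure that use diameters at most $r$ (see \S\ref{ss:measures}).

\begin{theorem}\label{thm:kleinian}
Let $G$ be as above and let $\psi$ be any gauge function. For all integers $N\geq0$,
\begin{equation}\label{eq:norms}
\HH^\psi_{e^{-N}}(\Lambda)\asymp\big\|(e^{-\Psi(n)})_{n\geq N}\big\|_{\ell^{a_+}}^{-1},\qquad
\wP^\psi_{e^{-N}}(\Lambda)\asymp\big\|(e^{\Psi(n)})_{n\geq N}\big\|_{\ell^{a_-}},
\end{equation}
with constants depending only on $G$. Moreover $\HH^\psi(\Lambda)=\HH^\psi(\mu)$ and $\PP^\psi(\Lambda)=\PP^\psi(\mu)$, and the following hold.
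\begin{itemize}
\item[(i)] If $\delta<\kmax$, then $\HH^\psi(\Lambda)$ is $0$ when $\sum_n e^{-a_+\Psi(n)}$ diverges, and $\infty$ when it converges.
\item[(ii)] If $\delta>\kmin$, then $\PP^\psi(\Lambda)$ is $0$ when $\sum_n e^{a_-\Psi(n)}$ converges, and $\infty$ when it diverges.
\item[(iii)] If $\delta\geq\kmax$, then $\HH^\psi(\Lambda)\asymp\liminf_{r\to0}\psi(r)/r^\delta$. If $\delta\leq\kmin$, then $\PP^\psi(\Lambda)\asymp\limsup_{r\to0}\psi(r)/r^\delta$.
\end{itemize}
Each of $\HH^\psi|_\Lambda$ and $\PP^\psi|_\Lambda$ is either a finite multiple of $\mu$, or infinite on every set of positive $\mu$-measure.
\end{theorem}

Thus Sullivan's assertion holds with no restriction on $\psi$, and the answer to Simmons's question is no. We also obtain the complete list of exact gauge functions: $\mu$ is proportional to $\HH^\psi|_\Lambda$ if and only if $\delta\geq\kmax$ and $0<\liminf\psi(r)/r^\delta<\infty$, and to $\PP^\psi|_\Lambda$ if and only if $\delta\leq\kmin$ and $0<\limsup\psi(r)/r^\delta<\infty$.

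\begin{example}
Stratmann's gauge function has $\Psi(t)=a_+^{-1}(\log t+\log\log\log t)$. By \cite{Si}, some set of full $\mu$-measure is $\HH^\psi$-null. By (i), the whole limit set is.
\end{example}

We prove Theorem \ref{thm:kleinian} in a more general form. Let $X$ be a complete simply connected Riemannian manifold whose sectional curvatures are bounded below and at most $-1$. Fix $o\in X$ and give $\partial X$ the visual metric $\|\xi-\eta\|=2e^{-\langle\xi|\eta\rangle_o}$, which for $\mathbb B^d$ and $o=0$ is the Euclidean metric. Let $G$ be a nonelementary geometrically finite group of isometries of $X$ with cusps, let $P$ be a set of representatives for the orbits of parabolic points, and let
\[
N_p(R)=\#\{g\in G: g(p)=p,\ d(o,go)\leq R\}\qquad(p\in P).
\]
We call $G$ \emph{tempered}\footnote{The word is borrowed from Bray and Tiozzo \cite{BT}, who use a growth condition of the same kind.} if there are $\epsilon\in(0,\delta)$ and $(\delta-\epsilon)$-Lipschitz functions $L_p:[0,\infty)\to\R$ with $L_p(0)=0$ such that
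\begin{equation}\label{eq:tempered}
N_p(2b)\asymp e^{\delta b+L_p(b)}\qquad(p\in P,\ b\geq0).
\end{equation}
For such a group, and for each choice of sign, define
\[
T_\pm(u)=\inf\{b\geq0:\pm L_p(b)\geq u\text{ for some }p\in P\},\qquad
\Phi_\pm(u)=\begin{cases}e^{\pm u-\delta T_\pm(u)}&u\geq0\\ 1&u\leq0,\end{cases}
\]
where $\inf\emptyset=\infty$. The Lipschitz condition gives $T_\pm(u+t)\geq T_\pm(u)+t/(\delta-\epsilon)$ for $u,t\geq0$. Hence, with $\beta=\epsilon/(\delta-\epsilon)$,
\begin{equation}\label{eq:Phi}
\Phi_\pm(u+t)\leq e^{-\beta t}\Phi_\pm(u)\qquad(u,t\geq0).
\end{equation}
Given a gauge function $\psi$, set
\begin{align*}
S_N^+(v)&=\sum_{n\geq N}\Phi_+(\Psi(n)-v),& h_N^+&=\sup\{v:S_N^+(v)<1\},\\
S_N^-(v)&=\sum_{n\geq N}\Phi_-(v-\Psi(n)),& h_N^-&=\inf\{v:S_N^-(v)<1\}.
\end{align*}
As $N\to\infty$, the quantities $h_N^\pm\in[-\infty,\infty]$ converge monotonically to
\[
h^+=\sup\{v:S_0^+(v)<\infty\},\qquad h^-=\inf\{v:S_0^-(v)<\infty\}.
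\]

\begin{theorem}\label{thm:main}
Let $G$ be tempered and let $\psi$ be any gauge function.
\begin{itemize}
\item[(i)] For all integers $N\geq0$ we have $\HH^\psi_{e^{-N}}(\Lambda)\asymp e^{h_N^+}$ and $\wP^\psi_{e^{-N}}(\Lambda)\asymp e^{h_N^-}$.
\item[(ii)] If $h^+<\infty$, then $\HH^\psi|_\Lambda=c\mu$ for a constant $c\asymp e^{h^+}$. If $h^+=\infty$, then $\HH^\psi(A)=\infty$ whenever $\mu(A)>0$. The same is true with $\PP^\psi$ and $h^-$ in place of $\HH^\psi$ and $h^+$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:kleinian}]
For a Kleinian group and a cusp of rank $k_p$ we have $N_p(R)\asymp e^{k_pR/2}$ and $0<k_p<2\delta$ (see \cite{Su3,SV}). So $G$ is tempered, with $L_p(b)=(k_p-\delta)b$, and $\Phi_\pm(u)=e^{-a_\pm u}$ for $u>0$. It follows that $e^{h_N^+}$ and $e^{h_N^-}$ are the right-hand sides in \eqref{eq:norms}. Now let $N\to\infty$ and apply Theorem \ref{thm:main}(ii). For (iii), note that the monotonicity of $\psi$ gives $\Psi(n+1)-\delta\leq\Psi(t)\leq\Psi(n)+\delta$ for $t\in[n,n+1]$.
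\end{proof}

\begin{corollary}\label{cor:exact}
Let $G$ be tempered. There is a gauge function $\psi$ with $\HH^\psi|_\Lambda=\mu$ if and only if $T_+$ takes the value $\infty$ or $\sup_{u\geq0}\,(T_+(u+1)-T_+(u))=\infty$. The same is true with $\PP^\psi$ and $T_-$ in place of $\HH^\psi$ and $T_+$.
\end{corollary}
\begin{proof}
Since $\psi$ can be multiplied by a constant, we must decide whether $h^\pm$ can be a real number. Drop the sign from $T$ and $\Phi$. If $T$ is finite with bounded increments, then $\Phi(u)\lesssim\Phi(u+1)$ on $\R$. The convergence of $S_0^\pm(v)$ is then independent of $v$, so $h^\pm$ is not real. If $T$ takes the value $\infty$, then $\Psi=0$ makes $h^\pm$ real.

In the remaining case, choose $0\leq u_1<u_2<\cdots$ with $\Phi(u_i+1)\leq2^{-i}\Phi(u_i)$. Let $U$ be the continuous function on $[0,\infty)$ which, for $i=1,2,\ldots$ in turn, stays equal to $u_i$ on an interval of length $1/\Phi(u_i)\geq1$ and then rises to $u_{i+1}$ with slope $\delta/2$. Then $\sum_n\Phi(U(n))=\infty$, while \eqref{eq:Phi} gives $\sum_n\Phi(U(n)+1)\lesssim\sum_i2^{-i}$. So $\Psi=\pm U$ defines a gauge function with $|h^\pm|\leq1$.
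\end{proof}

\begin{example}
Suppose that $G$ has one cusp and that $N_p(R)\asymp e^{\delta R/2}(1+R)^s$ with $s>0$. We may take $L_p(b)=s\log(1+b/B)$ with $B>s/\delta$, so that $T_+(u)=B(e^{u/s}-1)$. For $\Psi(t)=s\log\log t$, the terms of $S_0^+(v)$ are eventually constant multiples of $(\log n)^sn^{-\delta B\exp(-v/s)}$, so $h^+$ is real. Thus $\HH^\delta(\Lambda)=0$, but $\mu$ is proportional to the Hausdorff measure with gauge $r^\delta(\log\log\frac1r)^s$.
\end{example}

Corollary \ref{cor:exact} also shows that Sullivan's dichotomy can fail in variable curvature.

\begin{proposition}\label{prop:example}
There is a tempered group acting on a surface of pinched negative curvature for which $\HH^\delta(\Lambda)=0$ and $\PP^\delta(\Lambda)=\infty$, but $\HH^{\psi_1}|_\Lambda=\PP^{\psi_2}|_\Lambda=\mu$ for suitable gauge functions $\psi_1,\psi_2$.
\end{proposition}

\begin{remark}
We do not treat groups that are not tempered, and in variable curvature some hypothesis is needed. Dal'Bo, Otal and Peign\'e \cite{DOP} constructed geometrically finite groups of convergence type. For these, $\mu$ is carried by the countable set of parabolic points, while $\dim_H\Lambda=\delta$ by \cite{Pa}. So $\HH^s(\mu)=0$ and $\HH^s(\Lambda)=\infty$ for $0<s<\delta$.
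\end{remark}

\begin{remark}
The proof in \cite{Si} combines a density theorem with the Khinchin-type theorem of \cite{SV}. The latter needs a monotonic function, and the combination sees only $\mu$-typical points. We use a sieve instead (Lemma \ref{lem:sieve}). To cover $\Lambda$, we remove the cubes in which $\mu$ is unusually dense, and accept less and less dense cubes as the surviving set shrinks. After finitely many steps the surviving set can be covered cheaply in its entirety.
\end{remark}

{\bf Convention.} We write $A\lesssim B$ or $A=O(B)$ for an inequality up to a multiplicative constant, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may depend on $G$, $o$ and the functions $L_p$, but never on $\psi$ or $N$. Balls are closed and are taken in $\Lambda$, and $\mu$ is regarded as an outer measure.

\section{Preliminaries}
From now on $G$ is a tempered group, except in the proof of Proposition \ref{prop:example}. This section fixes notation and collects the known results that we use.

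\subsection{Hausdorff and packing measures}\label{ss:measures}
A \emph{gauge function} is a continuous nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. For $A\subset\Lambda$, let $\HH_r^\psi(A)$ be the infimum of $\sum_i\psi(\diam U_i)$ over countable covers of $A$ by sets of diameter at most $r$. Let $\wP_r^\psi(A)$ be the supremum of $\sum_j\psi(2r_j)$ over all \emph{packings}, that is, countable families $(y_j,r_j)$ with $y_j\in A$, $0<2r_j\leq r$, and $\|y_i-y_j\|>r_i+r_j$ for $i\neq j$. In Euclidean space the last condition says that the balls are disjoint. The limits as $r\to0$ are $\HH^\psi(A)$ and $\wP^\psi(A)$, and
\[
\PP^\psi(A)=\inf\Big\{\sum_i\wP^\psi(A_i):A\subset\bigcup_iA_i\Big\}.
\]
Both $\HH^\psi$ and $\PP^\psi$ are Borel measures without atoms. If $f:A\to\Lambda$ is injective and $\lambda$-Lipschitz, then pushing covers forward and pulling packings back gives
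\begin{equation}\label{eq:lip}
\MM^\psi(f(A))\leq\MM^{\psi(\lambda\,\cdot\,)}(A)\qquad(\MM=\HH\text{ or }\PP).
\end{equation}

\subsection{Geometrically finite groups}
General references are \cite{Bo,DSU,Ro}. Let $\BB_\zeta(x,y)=\lim_{z\to\zeta}(d(x,z)-d(y,z))$ be the Busemann function. The conformal derivative $|g'(\zeta)|=e^{\BB_\zeta(o,g^{-1}o)}$ satisfies
\begin{equation}\label{eq:mvt}
\|g\zeta-g\eta\|^2=|g'(\zeta)|\,|g'(\eta)|\,\|\zeta-\eta\|^2.
\end{equation}
By \eqref{eq:tempered}, every parabolic subgroup has exponent less than $\delta$, so $G$ is of divergence type \cite{DOP}. Consequently there is a unique probability measure $\mu$ on $\Lambda$ with $\mu(gA)=\int_A|g'|^\delta\,d\mu$ for all $g\in G$ and all Borel sets $A$, and it has full support and no atoms \cite[Chapitre 1]{Ro}.

Fix an equivariant family of disjoint open horoballs $H_\xi$, one at each parabolic point, none containing $o$, and put $t_\xi=d(o,H_\xi)$. If $x\in H_\xi$ with $\xi\in G(p)$, $p\in P$, we say that $x$ has \emph{type} $p$ and \emph{depth} $b(x)=d(x,\partial H_\xi)$, and we put $L(x)=L_p(b(x))$. Outside the horoballs put $b=L=0$. Then $b$ is $1$-Lipschitz and $L$ is $(\delta-\epsilon)$-Lipschitz on $X$. The functions $\tau_p(b)=e^{L_p(b)-\delta b}$ satisfy
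\begin{equation}\label{eq:tau}
e^{-2\delta t}\tau_p(b)\leq\tau_p(b+t)\leq e^{-\epsilon t}\tau_p(b)\qquad(b,t\geq0).
\end{equation}

For $\eta\in\partial X$, let $\eta_t$ be the point at distance $t$ from $o$ on the ray $[o,\eta)$. We use four standard facts.
\begin{itemize}
\item[(G1)] We have $e^{\BB_\zeta(o,\eta_t)}\asymp e^{-t}\min(e^t,\|\zeta-\eta\|^{-1})^2$. If $\|\zeta-\eta\|\lesssim e^{-t}$, then $d(\zeta_t,\eta_t)=O(1)$.
\item[(G2)] For $t\geq t_\xi$ we have $b(\xi_t)=t-t_\xi$. If $\eta_t\in H_\xi$, then $b(\eta_t)\leq t-t_\xi$ and $\|\eta-\xi\|\leq2e^{-(t+t_\xi+b(\eta_t))/2}$.
\item[(G3)] Distinct parabolic points with $t_\xi,t_{\xi'}\leq t$ satisfy $\|\xi-\xi'\|\gtrsim e^{-t}$.
\item[(G4)] If $\eta\in\Lambda$ and $\eta_t$ has type $p$ and depth $b$, then $\eta_t$ lies within a bounded distance of the orbit $G(p_b)$. If $b(\eta_t)=0$, it lies within a bounded distance of $G(o)$.
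\end{itemize}
Here (G1) follows from the thinness of triangles. For (G2), use $b(\eta_t)=\BB_\xi(o,\eta_t)-t_\xi$ and $2\langle\xi|\eta\rangle_o\geq2\langle\xi|\eta_t\rangle_o=t+\BB_\xi(o,\eta_t)$. Fact (G3) follows from (G1) and the disjointness of the horoballs. Fact (G4) says that the convex core lies within a bounded distance of finitely many rays, one in each cusp.

\subsubsection{The global measure formula}
The next theorem is due to Sullivan \cite{Su3} and Stratmann and Velani \cite{SV} for Kleinian groups. Versions in variable curvature appear in \cite{Sc,DSU,BT}. Since their hypotheses are phrased differently from ours, we include a proof in Section \ref{s:aux}.

\begin{theorem}[Global measure formula]\label{thm:gmf}
For all $\eta\in\Lambda$ and $t\geq0$,
\[
\mu(B(\eta,e^{-t}))\asymp e^{-\delta t+L(\eta_t)}.
\]
\end{theorem}

In particular $\mu$ is a doubling measure, and so $\Lambda$ is a doubling metric space.

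\subsubsection{Ergodicity on the space of horospheres}
Roblin \cite[Chapitre 2]{Ro} proved that a group of divergence type whose translation lengths generate a dense subgroup of $\R$ acts ergodically on the space of horospheres. The condition on lengths holds as soon as the group contains a parabolic element (see \cite{DP} and \cite[Proposition 5.1]{BCZZ}). In coordinates, this gives the following.

\begin{theorem}\label{thm:ergodic}
The action $g(\eta,s)=(g\eta,\,s+\log|g'(\eta)|)$ of $G$ on $\Lambda\times\R$ is ergodic for the product of $\mu$ and Lebesgue measure.
\end{theorem}

\subsection{Cubes}
Since $\Lambda$ is doubling, \cite[Theorem 2.1]{KRS} provides finite Borel partitions $\QQ_0,\QQ_1,\ldots$ of $\Lambda$, each refining the previous one, and points $\eta_Q$ such that
\[
B(\eta_Q,e^{-n}/C_0)\subset Q\subset B(\eta_Q,C_0e^{-n})\qquad(Q\in\QQ_n).
\]
(Take the ratio $e^{-2}$ there and use each partition twice.) Members of $\QQ_n$ are \emph{cubes of level $n$}; a cube is always considered together with its level. A ball of radius $O(e^{-n})$ meets $O(1)$ cubes of level $n$, and each such cube is a union of $O(1)$ sets of diameter at most $e^{-n}$.

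For $Q\in\QQ_n$ let $z_Q=(\eta_Q)_n\in X$. The type of $Q$, its depth $b(Q)$, and the number $L(Q)$ are by definition those of $z_Q$. By (G1) and Theorem \ref{thm:gmf}, there is a constant $C_1$ such that for all $\eta\in Q$,
\begin{equation}\label{eq:cube}
d(\eta_n,z_Q)\leq C_1,\qquad\mu(Q)\asymp\mu(B(\eta,e^{-n}))\asymp e^{-\delta n+L(Q)}.
\end{equation}
The following lemma is also proved in Section \ref{s:aux}.

\begin{lemma}\label{lem:zoom}
For every $K$ there is $C_2$ such that the following hold for each $Q\in\QQ_n$ with $b(Q)\leq K$.
\begin{itemize}
\item[(i)] For some $g\in G$ we have $|g'|\leq e^{-n+C_2}$ on $g^{-1}(Q)$.
\item[(ii)] For every $p\in P$ there is $\xi\in Q\cap G(p)$ with $|t_\xi-n|\leq C_2$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}
We first show that a set which shrinks slowly cannot concentrate in the cusps.

\begin{lemma}\label{lem:cusp}
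Let $0\leq\gamma\leq\epsilon/4$. Let $R_0\supset\cdots\supset R_n$ be sets such that each $R_s$ is a union of cubes of level $s$ and
\begin{equation}\label{eq:slow}
\mu(R_s)\leq e^{\gamma(n-s)}\mu(R_n)\qquad(0\leq s\leq n).
\end{equation}
For $p\in P$ and $D>0$, let $\EE(p,D)$ be the family of cubes of level $n$ in $R_n$ that have type $p$ and depth at least $D$. Then
\[
\mu\Big(\bigcup\EE(p,D)\Big)\lesssim e^{\gamma D}\tau_p(D)\,\mu(R_n),\qquad
\#\EE(p,D)\lesssim e^{(\gamma-\delta)D}e^{\delta n}\mu(R_n).
\]
Moreover, $R_n$ contains $O(e^{\delta n}\mu(R_n))$ cubes of level $n$.
\end{lemma}
\begin{proof}
Let $Q\in\EE(p,D)$, with $z_Q\in H_\xi$. Put $s=\lfloor t_\xi\rfloor$ and $y=(n+t_\xi+D)/2$. By (G2) we have $s\leq n-D$ and $t_\xi\leq y\leq n$, and $Q$ lies in a ball about $\xi$ of radius $O(e^{-y})$. By Theorem \ref{thm:gmf} and \eqref{eq:tau}, this ball has measure
\[
\asymp e^{-\delta t_\xi}\tau_p(y-t_\xi)\lesssim e^{-\delta s}\tau_p(D)\,e^{-\epsilon(n-s-D)/2}.
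\]
The cube $A\in\QQ_s$ containing $Q$ is a subset of $R_s$ and lies within $O(e^{-s})$ of $\xi$. Hence $\mu(A)\asymp\mu(B(\xi,e^{-t_\xi}))\asymp e^{-\delta s}$. By (G3), each $A$ arises in this way from $O(1)$ points $\xi$. So $O(e^{\delta s}\mu(R_s))$ points $\xi$ occur with a given value of $s$, and
\[
\mu\Big(\bigcup\EE(p,D)\Big)\lesssim\tau_p(D)\sum_{0\leq s\leq n-D}e^{-\epsilon(n-s-D)/2}\mu(R_s)\lesssim e^{\gamma D}\tau_p(D)\,\mu(R_n).
\]
A cube of level $n$ and type $p$ with depth in $[D,D+1)$ has measure $\asymp e^{-\delta n+\delta D}\tau_p(D)$, so $R_n$ contains $O(e^{(\gamma-\delta)D}e^{\delta n}\mu(R_n))$ of them. Summing this over $D,D+1,\ldots$ gives the second estimate. The last assertion follows by taking $D=1$, because cubes of depth less than $1$ have measure $\asymp e^{-\delta n}$.
\end{proof}

Since $e^{\gamma D}\tau_p(D)\leq e^{-3\epsilon D/4}$, we can fix an integer $K>C_1+1$ with the following property. Whenever \eqref{eq:slow} holds with $\gamma=\epsilon/4$,
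\begin{equation}\label{eq:thick}
\mu\Big(\bigcup\{Q\in\QQ_n:Q\subset R_n,\ b(Q)\geq K\}\Big)\leq\min\big(\tfrac12,\,1-e^{-\epsilon/4}\big)\,\mu(R_n).
\end{equation}
Call a cube \emph{thick} if its depth is less than $K$. Thick cubes of level $n$ have measure $\asymp e^{-\delta n}$. Let $C_2$ be the constant of Lemma \ref{lem:zoom} for this $K$, and fix an integer $W\geq C_1+C_2$.

Taking $R_s=\Lambda$ for all $s$, we find that $\#\QQ_n\asymp e^{\delta n}$. With $\gamma=0$, Lemma \ref{lem:cusp} also gives, for $u>0$,
\begin{align}
\mu\Big(\bigcup\{Q\in\QQ_n:L(Q)\geq u\}\Big)&\lesssim\Phi_+(u),\label{eq:heavy}\\
\#\{Q\in\QQ_n:L(Q)\leq-u\}&\lesssim e^{\delta n-\delta T_-(u)}=e^{\delta n+u}\Phi_-(u).\label{eq:light}
\end{align}
Indeed, these cubes have depth at least $T_+(u)$ and $T_-(u)$ respectively, and $L_p(T_+(u))\leq u$ for every $p$ if $T_+(u)<\infty$. For $u\leq0$, \eqref{eq:heavy} is trivial.

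The next lemma is the main step. The induction at the start of its proof is a familiar device in metric number theory; compare \cite{PS}.

\begin{lemma}\label{lem:sieve}
There is a constant $c_0>0$ with the following property. Fix a sign, an integer $N\geq0$, and an arbitrary real sequence $(u_n)_{n\geq N}$. Then there are families $\CC_n\subset\QQ_n$, $n\geq N$, whose members are all pairwise disjoint, such that the sets $R_n=\Lambda\setminus\bigcup_{N\leq j<n}\bigcup\CC_j$ satisfy, for all $n\geq N$:
\begin{itemize}
\item[(a)] $\pm L(Q)\geq u_n-O(1)$ for every $Q\in\CC_n$;
\item[(b)] $R_n$ contains $O(e^{\delta n}\mu(R_n))$ cubes of level $n$;
\item[(c)] $\mu(R_n)\lesssim\exp\big(-c_0\sum_{N\leq j<n}\Phi_\pm(u_j)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J$ be the set of $n\geq N$ with $\Phi_\pm(u_n)>0$. For $n\in J$, choose $p(n)\in P$ attaining the infimum that defines $T_\pm(u_n)$, so that $\tau_{p(n)}(T_\pm(u_n))=\Phi_\pm(u_n)$. Put $D_n=\max(\lceil T_\pm(u_n)\rceil,K+W)$. Since $D_n=T_\pm(u_n)+O(1)$,
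\begin{equation}\label{eq:Dn}
\tau_{p(n)}(D_n)\asymp\Phi_\pm(u_n),\qquad\pm L_{p(n)}(D_n)\geq u_n-O(1).
\end{equation}
Call a cube $Q$ of level $n\in J$ \emph{marked} if it has type $p(n)$ and $|b(Q)-D_n|\leq W$. For $I\subset J$ and $n\geq0$, let $R_n^I$ be the complement in $\Lambda$ of the marked cubes whose levels lie in $I\cap[0,n)$. Let $\CC_n$ consist of the marked cubes of level $n$ contained in $R_n^J$. Then $R_n=R_n^J$, the cubes are disjoint, and (a) follows from \eqref{eq:Dn}.

We claim that for every $I$ and $n$, the sets $R_s^I$ satisfy \eqref{eq:slow} with $\gamma=\epsilon/4$. This is trivial for $n=0$. If it holds for $n$, then \eqref{eq:thick} gives $\mu(R^I_{n+1})\geq e^{-\epsilon/4}\mu(R^I_n)$, because marked cubes have depth at least $K$. So it holds for $n+1$. In particular, (b) follows from Lemma \ref{lem:cusp}.

To prove (c), we pass to a set of levels that do not interfere with one another. Fix $p\in P$, let $J_p=\{n\in J:p(n)=p\}$, and put $s_n=n-D_n$. Define $I\subset J_p$ recursively, by admitting $n$ if $s_n\geq0$ and $s_n>s_i+2W$ for all $i<n$ already admitted. Suppose that $n\in J_p$ is rejected. Either $D_n>n$, and then $\tau_p(D_n)\leq e^{-\epsilon n}$. Or $D_n+2W\geq D_i+n-i$ for some $i\in I$ with $i<n$, and then $\tau_p(D_n)\lesssim e^{-\epsilon(n-i)}\tau_p(D_i)$ by \eqref{eq:tau}. Summing geometric series, we obtain for every $n$
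\begin{equation}\label{eq:thin}
\sum_{j\in J_p,\ j<n}\tau_p(D_j)\lesssim1+\sum_{i\in I,\ i<n}\tau_p(D_i).
\end{equation}

Now let $n\in I$ and $s=s_n$, and let $A\subset R_s^I$ be a thick cube of level $s$. By Lemma \ref{lem:zoom}, there is $\xi\in A\cap G(p)$ with $|t_\xi-s|\leq C_2$. For $s\leq i\leq n$, let $A_i$ be the cube of level $i$ containing $\xi$. If $i\in I$ and $s\leq i<n$, then
\[
b(A_i)\leq|i-t_\xi|+C_1\leq i-s+W<i-s_i-W=D_i-W,
\]
so $A_i$ is not marked. Hence $A_n\subset R_n^I$. On the other hand, $\xi_n$ lies in $H_\xi$ at depth $n-t_\xi$, which is within $C_2$ of $D_n$ and exceeds $C_1$. So $A_n$ is marked, and
\[
\mu(A_n)\asymp e^{-\delta n+L_p(D_n)}=e^{-\delta s}\tau_p(D_n)\asymp\tau_p(D_n)\,\mu(A).
\]
By \eqref{eq:thick}, the thick cubes $A$ carry at least half the measure of $R_s^I$. Summing over them gives
\[
\mu(R_n^I)-\mu(R_{n+1}^I)\gtrsim\tau_p(D_n)\,\mu(R_s^I)\geq\tau_p(D_n)\,\mu(R_n^I)\qquad(n\in I).
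\]
Since $R_n\subset R_n^I$, this and \eqref{eq:thin} give a constant $c>0$ such that for every $n$,
\[
\mu(R_n)\lesssim\exp\Big(-c\sum_{j\in J_p,\ j<n}\tau_p(D_j)\Big).
\]
Choosing the $p\in P$ for which the sum is largest, and using \eqref{eq:Dn}, proves (c).
\end{proof}

\subsection{Hausdorff measure}
We begin with the lower bound, which rests on the observation, used also in \cite{Tu,Si}, that most rays do not go far into the cusps. Fix $v\in\R$. Let $E$ be the union, over all $n>N$, of the cubes $Q\in\QQ_n$ with $L(Q)\geq\Psi(n)-v$. By \eqref{eq:heavy}, $\mu(E)\leq C_3S_N^+(v)$ for a constant $C_3$. A set $U\subset\Lambda$ with $e^{-n}<\diam U\leq e^{-n+1}$, $n>N$, meets $O(1)$ cubes of level $n$. Therefore
\[
\mu(U\setminus E)\lesssim e^{-\delta n+\Psi(n)-v}\leq e^{-v}\psi(\diam U).
\]
As $\mu$ has no atoms, it follows that for every $A\subset\Lambda$,
\begin{equation}\label{eq:Hlower}
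\HH^\psi_{e^{-N}}(A)\gtrsim e^v\big(\mu(A)-C_3S_N^+(v)\big).
\end{equation}
If $v<h_N^+$, then $S_N^+(v)<1$. In particular $\Psi(n)>v$ for all $n\geq N$, so \eqref{eq:Phi} gives $S_N^+(v-t)\leq e^{-\beta t}$ for $t\geq0$. Applying \eqref{eq:Hlower} with $v-t$ in place of $v$, for a large constant $t$, shows that $\HH^\psi_{e^{-N}}(\Lambda)\gtrsim e^{h_N^+}$. If $v<h^+$, then $S_N^+(v)\to0$ as $N\to\infty$, so \eqref{eq:Hlower} also gives
\begin{equation}\label{eq:Hlocal}
\HH^\psi(A)\gtrsim e^v\mu(A)\qquad(A\subset\Lambda,\ v<h^+).
\end{equation}

For the upper bound, let $v>h_N^+$ and put $f_n=\Phi_+(\Psi(n)-v)$, so that $\sum_{n\geq N}f_n\geq1$. Choose $N'\geq N$ with $f_{N'}>0$ and $f_N+\cdots+f_{N'}\geq1/2$. Let $M=\max(2,4/(\beta c_0))$, and for $N\leq n\leq N'$ define
\[
\sigma_n=\sum_{j=n}^{N'}f_j,\qquad q_n=\frac{f_n}{\sigma_n},\qquad
V_n=e^v\Big(\frac{2M\sigma_N}{\sigma_n}\Big)^{1/\beta},\qquad u_n=\Psi(n)-\log V_n.
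\]
The sequence $(V_n)$ is nondecreasing, and $e^v\leq V_N\lesssim e^v$. If $u_n>0$, then by \eqref{eq:Phi},
\begin{equation}\label{eq:boost}
1\geq\Phi_+(u_n)\geq(V_ne^{-v})^\beta f_n=2M\sigma_Nq_n\geq Mq_n.
\end{equation}
Since $q_{N'}=1$, there is a first index $m\in[N,N']$ with $u_m\leq0$.

Apply Lemma \ref{lem:sieve} with the sign $+$ to $(u_n)$, extended arbitrarily beyond $N'$, and write $x_n=\mu(R_n)$. For $N\leq j<m$, \eqref{eq:boost} gives $q_j\leq1/2$, so $e^{-2q_j}\leq1-q_j=\sigma_{j+1}/\sigma_j$. Hence by (c) and \eqref{eq:boost},
\begin{equation}\label{eq:xn}
x_n\lesssim\exp\Big(-c_0M\sum_{N\leq j<n}q_j\Big)\leq\Big(\frac{\sigma_n}{\sigma_N}\Big)^{2/\beta}=\Big(\frac{V_N}{V_n}\Big)^2\qquad(N\leq n\leq m).
\end{equation}
Cover $\Lambda$ by the cubes in $\CC_N,\ldots,\CC_{m-1}$ together with the cubes of level $m$ in $R_m$. Split each cube of level $n$ into $O(1)$ sets of diameter at most $e^{-n}$. By (a) and \eqref{eq:cube}, each $Q\in\CC_n$ with $n<m$ satisfies
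\[
\psi(e^{-n})=V_ne^{-\delta n+u_n}\lesssim V_n\,\mu(Q).
\]
By (b), the cubes in $R_m$ contribute $O(e^{\Psi(m)}x_m)$, and $e^{\Psi(m)}\leq V_m$. Summing by parts and using \eqref{eq:xn}, we get
\begin{align*}
\HH^\psi_{e^{-N}}(\Lambda)
&\lesssim\sum_{n=N}^{m-1}V_n(x_n-x_{n+1})+V_mx_m
=V_N+\sum_{n=N+1}^m(V_n-V_{n-1})x_n\\
&\lesssim V_N+V_N^2\sum_{n=N+1}^m\Big(\frac1{V_{n-1}}-\frac1{V_n}\Big)\leq2V_N\lesssim e^v.
\end{align*}
Thus $\HH^\psi_{e^{-N}}(\Lambda)\lesssim e^{h_N^+}$.

\subsection{Packing measure}
Let $v>h_N^-$. Then $S_N^-(v)<1$, so $u_n=v-\Psi(n)>0$ for all $n\geq N$. Take a packing $(y_j,r_j)$ of $\Lambda$ with $2r_j\leq e^{-N}$. Assign to $j$ the cube $Q_j\ni y_j$ of the level $n\geq N$ for which $e^{-n-1}<2r_j\leq e^{-n}$. Each cube is assigned to $O(1)$ indices. If $L(Q_j)>-u_n$, then
\[
\psi(2r_j)\leq e^ve^{-\delta n-u_n}\lesssim e^v\mu(B(y_j,r_j)).
\]
The balls are disjoint, so these indices contribute $O(e^v)$ to $\sum_j\psi(2r_j)$. By \eqref{eq:light}, the other indices contribute
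\[
\lesssim\sum_{n\geq N}\psi(e^{-n})\,e^{\delta n+u_n}\Phi_-(u_n)=e^vS_N^-(v)\leq e^v.
\]
Thus $\wP^\psi_{e^{-N}}(\Lambda)\lesssim e^{h_N^-}$.

For the lower bound, fix $v\in\R$ and apply Lemma \ref{lem:sieve} with the sign $-$ to $u_n=v-\Psi(n)$. Let $E$ be the union of all the resulting cubes, and let $A\subset\Lambda$. For each $Q\in\CC_n$ that meets $A$, choose $y_Q\in A\cap Q$ and put $r_Q=e^{-n}/2$. Go through these cubes in order of increasing level, and keep $Q$ if $\|y_Q-y_{Q'}\|>r_Q+r_{Q'}$ for every $Q'$ kept earlier. This produces a packing of $A$. Every cube under consideration lies in a ball of radius $O(r_Q)$ about $y_Q$ for some kept $Q$. By \eqref{eq:cube} and (a), that ball has measure $\asymp\mu(Q)\lesssim e^{-v}\psi(2r_Q)$. Therefore
\begin{equation}\label{eq:Plower}
\wP^\psi_{e^{-N}}(A)\gtrsim e^v\mu(A\cap E),\qquad\text{and by (c),}\qquad\mu(\Lambda\setminus E)\lesssim e^{-c_0S_N^-(v)}.
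\end{equation}

Now let $w<h_N^-$, so that $S_N^-(w)\geq1$, and let $v=w-t$ for a large constant $t$. Suppose first that $\Psi(n)\geq v$ for some $n\geq N$. Since $\#\QQ_n\asymp e^{\delta n}$, there is a packing with $\gtrsim e^{\delta n}$ points and all radii equal to $e^{-n}/2$. It gives $\wP^\psi_{e^{-N}}(\Lambda)\gtrsim e^{\Psi(n)}\geq e^v$. If there is no such $n$, then $S_N^-(v)\geq e^{\beta t}$ by \eqref{eq:Phi}. So $\mu(E)\geq1/2$, and \eqref{eq:Plower} gives the same bound. Hence $\wP^\psi_{e^{-N}}(\Lambda)\gtrsim e^{h_N^-}$, which completes the proof of Theorem \ref{thm:main}(i).

If $v<h^-$, then $S_N^-(v)=\infty$ for every $N$, and \eqref{eq:Plower} gives $\wP^\psi(A)\gtrsim e^v\mu(A)$ for all $A$. By the countable subadditivity of $\mu$,
\begin{equation}\label{eq:Plocal}
\PP^\psi(A)\gtrsim e^v\mu(A)\qquad(A\subset\Lambda,\ v<h^-).
\end{equation}

\subsection{Proportionality}
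Let $(\MM,h)$ be either $(\HH,h^+)$ or $(\PP,h^-)$. If $h=\infty$, then Theorem \ref{thm:main}(ii) follows from \eqref{eq:Hlocal} and \eqref{eq:Plocal}. So suppose that $h<\infty$. These two estimates and part (i) give $\MM^\psi(\Lambda)\asymp e^h$, and it remains to show that $\MM^\psi|_\Lambda$ is a multiple of $\mu$.

For regular $\psi$, Simmons \cite{Si} shows directly that $\MM^\psi|_\Lambda$ is conformal. That argument needs $\psi(\lambda r)/\psi(r)\to\lambda^\delta$, so we consider all rescalings of $\psi$ at once. For $s\in\R$, let $\nu_s$ be the restriction to $\Lambda$ of the measure $\MM$ with gauge function $r\mapsto\psi(e^{-s}r)$. The measures $\nu_s$ are nonincreasing in $s$. The rescaling replaces $\Psi(t)$ by $\Psi(t+s)-\delta s$, so for integer $s$ it replaces $h$ by $h-\delta s$. Hence by part (i) and monotonicity,
\begin{equation}\label{eq:total}
\nu_s(\Lambda)\lesssim e^{h-\delta s}\qquad(s\in\R).
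\end{equation}
By \eqref{eq:lip} and \eqref{eq:mvt},
\begin{equation}\label{eq:transform}
\nu_s(gA)\leq\nu_{s+t}(A)\qquad\text{if $g\in G$ and $|g'|\leq e^{-t}$ on $A$.}
\end{equation}

If $Q$ is a thick cube of level $n$, then Lemma \ref{lem:zoom}(i), \eqref{eq:transform} and \eqref{eq:total} give
\[
\nu_s(Q)\leq\nu_{s+n-C_2}(\Lambda)\lesssim e^{h-\delta s}\mu(Q).
\]
The ray towards a nonparabolic limit point leaves every horoball that it enters. Since $K>C_1+1$, such a point lies in thick cubes of arbitrarily large level. So every open subset of $\Lambda$ is, up to a countable set, a disjoint union of thick cubes. It follows that $\nu_s\lesssim e^{h-\delta s}\mu$.

For rational $s$, let $\rho_s=d\nu_s/d\mu$. Off an invariant null set, $\rho_s(\eta)$ is nonincreasing in $s$, and \eqref{eq:transform} gives
\begin{equation}\label{eq:density}
\rho_s(g\eta)\,|g'(\eta)|^\delta\leq\rho_{s+t}(\eta)
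\end{equation}
for all $g\in G$ and all rationals $s,t$ with $|g'(\eta)|\leq e^{-t}$. For real $s$, define
\[
F(\eta,s)=e^{\delta s}\sup\{\rho_{s'}(\eta):s'\in\mathbb Q,\ s'>s\}.
\]
Let $t_0=-\log|g'(\eta)|$. For each rational $s'>s$, apply \eqref{eq:density} with $s'$ in place of $s$ and with a rational $t\leq t_0$ such that $s'+t>s+t_0$. This yields $F(g\eta,s)\leq F(\eta,s+t_0)$. The same inequality for $g^{-1}$ shows that equality holds. Thus $F$ is invariant under the action in Theorem \ref{thm:ergodic}, and so equals a constant $c$ almost everywhere. Finally, for almost every $\eta$ and almost every $s>0$,
\[
ce^{-\delta s}=e^{-\delta s}F(\eta,s)\leq\rho_0(\eta)\leq e^{\delta s}F(\eta,-s)=ce^{\delta s}.
\]
Letting $s\to0$ gives $\rho_0=c$ almost everywhere. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of auxiliary facts}\label{s:aux}
We now prove the two geometric statements used above, and construct the example announced in the introduction.

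\begin{proof}[Proof of Theorem \ref{thm:gmf}]
As in \cite{Su3,SV}, consider the total mass function $\varphi(x)=\int e^{\delta\BB_\zeta(o,x)}\,d\mu(\zeta)$. It is $G$-invariant, and $\log\varphi$ is $\delta$-Lipschitz. We first show that
\begin{equation}\label{eq:mass}
\varphi(\eta_t)\asymp e^{L(\eta_t)}\qquad(\eta\in\Lambda,\ t\geq0).
\end{equation}
By (G4), it suffices to prove that $\varphi(p_b)\asymp e^{L_p(b)}$ for $p\in P$ and $b\geq0$.

The stabilizer $G_p$ acts properly and cocompactly on $\Lambda\setminus\{p\}$. Choose a compact set $Y\subset\Lambda\setminus\{p\}$ whose translates cover $\Lambda\setminus\{p\}$. The cover has bounded multiplicity, and $\mu(Y)>0$ because $\mu(\{p\})=0$. Write $|g|=d(o,go)$. The orbit $G_p(o)$ accumulates only at $p$, so for $g\in G_p$ and $\zeta\in Y$,
\[
|g'(\zeta)|=e^{2\langle\zeta|g^{-1}o\rangle_o-|g|}\asymp e^{-|g|}.
\]
Thus $\mu(gY)\asymp e^{-\delta|g|}$. Since $|g'(p)|=1$, \eqref{eq:mvt} gives $\|g\zeta-p\|\asymp e^{-|g|/2}$. By (G1),
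\[
\varphi(p_b)\asymp\sum_{g\in G_p}e^{-\delta|g|}e^{\delta(\min(|g|,2b)-b)}
=e^{-\delta b}N_p(2b)+e^{\delta b}\sum_{g\in G_p,\ |g|>2b}e^{-\delta|g|}.
\]
The first term is $\asymp e^{L_p(b)}$. By \eqref{eq:tempered} and \eqref{eq:tau}, the second is $\lesssim e^{\delta b}\sum_{j\geq0}\tau_p(b+j)\lesssim e^{L_p(b)}$. This proves \eqref{eq:mass}.

Fix $\eta\in\Lambda$ and let $m(t)=\mu(B(\eta,e^{-t}))$. Put $Z(t)=e^{\delta t+L(\eta_t)}$ for $t\geq0$ and $Z(t)=e^{\delta t}$ for $t<0$. By \eqref{eq:mass} and (G1), for $t\geq0$,
\[
Z(t)\asymp\int\min(e^t,\|\zeta-\eta\|^{-1})^{2\delta}\,d\mu(\zeta)\asymp\sum_{j=0}^\infty e^{2\delta(t-j)}m(t-j).
\]
The term $j=0$ gives the upper bound $m(t)\lesssim e^{-2\delta t}Z(t)$, which is trivially true for $t<0$ as well. Since $Z(t-j)\leq e^{-\epsilon j}Z(t)$, the terms with $j>j_0$ therefore contribute $O(e^{-\epsilon j_0}Z(t))$. For a large enough constant $j_0$ we conclude that $Z(t)\lesssim e^{2\delta t}m(t-j_0)$. Replacing $t$ by $t+j_0$ gives the lower bound $m(t)\gtrsim e^{-2\delta t}Z(t)$.
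\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zoom}]
Constants in this proof may depend on $K$. By (G4), there is $g\in G$ with $d(go,z_Q)=O(1)$. By (G1),
\[
|(g^{-1})'(\zeta)|=e^{\BB_\zeta(o,go)}\asymp e^{-n}\min(e^n,\|\zeta-\eta_Q\|^{-1})^2.
\]
On $Q$ this is $\asymp e^n$, which proves (i).

If $\zeta\in\Lambda\setminus Q$, then $\|\zeta-\eta_Q\|\gtrsim e^{-n}$, and \eqref{eq:mvt} gives $\|g^{-1}\zeta-g^{-1}\eta_Q\|\asymp1$. So $g^{-1}(Q)$ contains a ball of $\Lambda$ whose radius is bounded below. As $G(p)$ is dense in $\Lambda$, this ball contains a point $p'$ from a finite subset of $G(p)$ that does not depend on $Q$. Then $\xi=gp'$ lies in $Q$, and $t_\xi\leq d(o,go)+t_{p'}\leq n+O(1)$. Conversely, $n-t_\xi\leq b(\xi_n)\leq K+C_1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
We modify the metric in a cusp, following the method of \cite{DOP}. Start with a geometrically finite hyperbolic surface that has exactly one cusp and at least one funnel, and that contains a pair of pants $Y$ with geodesic boundary. Take the boundary of $Y$ so short that the exponent of $\pi_1(Y)$ exceeds $1/2$. Because of the funnel, the exponent of the whole surface is less than $1$.

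In a cusp neighbourhood disjoint from $Y$, the metric is $dt^2+e^{-2t}dx^2$ with $t\geq0$. Replace it by $dt^2+e^{-2\kappa(t)}dx^2$, where $\kappa$ is smooth, $\kappa(t)=t$ near $0$, $1/2\leq\kappa'\leq1$, and $|\kappa''|\leq1/8$. We also require, for a sequence $(b_i)$ with $b_{i+1}/b_i\to\infty$, that on $[b_i+5,b_{i+1}]$ the derivative $\kappa'$ equals $1/2$ for odd $i$ and $1$ for even $i$. The curvature in the cusp is $\kappa''-(\kappa')^2\in[-9/8,-1/8]$, and the fundamental group is still geometrically finite. The new metric dominates the old one and agrees with it on the convex subsurface $Y$. Hence the new exponent satisfies $1/2<\delta<1$.

In the universal cover, two points of the horocycle $t=0$ whose $x$-coordinates differ by $e^{\kappa(b)}$ are at distance $2b+O(1)$ (go up to height $b$, across, and down; see \cite{DOP}). So $N_p(2b)\asymp e^{\kappa(b)}$, and \eqref{eq:tempered} holds with $L_p(b)=\kappa(b)-\delta b$. The Lipschitz constant of $L_p$ is $\max(1-\delta,\delta-1/2)<\delta$.

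Along even $i$ we have $L_p(b_{i+1})\to+\infty$, and along odd $i$ we have $L_p(b_{i+1})\to-\infty$. So $T_\pm$ are finite and $\Phi_\pm$ are positive everywhere. For $\Psi=0$ this gives $h^+=-\infty$ and $h^-=+\infty$. On the other hand, on $[0,b_{i+1}]$ the maximum of $L_p$ for odd $i$, and the maximum of $-L_p$ for even $i$, are $O(b_i)=o(b_{i+1})$. Hence both $T_+(u)/u$ and $T_-(u)/u$ are unbounded as $u\to\infty$, and so are the increments of $T_\pm$.

Finally, divide all distances by $\sqrt8$, so that the curvature is at most $-1$. This replaces $\delta$ by $\sqrt8\,\delta$ and $L_p(b)$ by $L_p(\sqrt8\,b)$, and preserves the properties just established. Theorem \ref{thm:main} now gives $\HH^\delta(\Lambda)=0$ and $\PP^\delta(\Lambda)=\infty$, and Corollary \ref{cor:exact} provides $\psi_1$ and $\psi_2$.
\end{proof}

\end{document}
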